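\documentclass[onecolumn,pre,aps]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\poly}{\mathcal{P}}
\newcommand{\red}{\mathcal{R}}

\begin{document}

\title{A path integral Monte Carlo method for R\'enyi entanglement entropies\\ with provably polynomial cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a path integral Monte Carlo algorithm for the R\'enyi entanglement entropies of bosons with repulsive contact interactions. We prove that its total cost is polynomial, including the equilibration of the Markov chain and the control of every discretization error. The algorithm computes spatial mode entanglement, particle partitioned entanglement, and the entanglement of particles, for any integer index $\alpha\ge2$ and subsystems of any size. For the ground state of the one-dimensional Bose gas in the continuum, either uniform or harmonically trapped, the guarantee holds at every repulsive coupling with no further assumption. For general potentials on a ring, and for the Bose-Hubbard model in any dimension, the cost is also polynomial in the inverse energy gap. The method represents interacting world lines as perfect matchings, and uses the mirror symmetry of the replicated path integral to fix the number of particles in a subsystem.
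\end{abstract}
\maketitle

\section{Introduction}

The entanglement of a many-body ground state distinguishes phases of matter and encodes universal data at critical points \cite{Amico,Calabrese}. Its most accessible measures are the R\'enyi entropies of integer index, which can be obtained from several copies of a system, both in cold-atom experiments \cite{Islam} and in quantum Monte Carlo (QMC) simulations \cite{Hastings}.

Herdman, Inglis, Roy, Melko, and Del Maestro \cite{Herdman} brought this replica method to itinerant bosons in the continuum. Their path integral ground state (PIGS) algorithm measures the entanglement between spatial regions, the entanglement between groups of particles, and the operational ``entanglement of particles'' \cite{Wiseman}. Its estimator decays exponentially with the subsystem size, and they argued that sampling a product of ratios would restore polynomial scaling. Such replica simulations have since treated the Lieb-Liniger gas \cite{HerdmanLL}, superfluid helium \cite{HerdmanHe}, and lattice bosons \cite{Casiano}, and nonequilibrium protocols have improved the precision for spin models \cite{DEmidio,Ding}. The polynomial scaling of these methods is empirical, since it presupposes that the Markov chain equilibrates quickly. The absence of a sign problem does not ensure this \cite{Obstruction}.

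Rigorous algorithms have developed separately. Matrix product methods handle spin chains with a constant gap \cite{LVV}. Bravyi and Gosset reduced the partition function of XY ferromagnets, or hard-core lattice bosons, to counting perfect matchings \cite{BG}. A recent counting theorem of Chen and Liu covers Heisenberg models \cite{ChenLiu} and has been applied to attractive Fermi-Hubbard models \cite{Kramers,Yang}. Lee-Yang theory gives gaps and ground state algorithms for spins in an external field \cite{LeeYang,Wei}, and quantum algorithms have been proposed for thermal Bose-Hubbard models \cite{Becker}. To our knowledge, no polynomial guarantee was available for the entanglement entropies of the soft-core Bose-Hubbard model in general dimension or of a Bose gas with contact interactions in the continuum.

Here we prove such a guarantee for all three measures of Ref.~\cite{Herdman}. Our principal example is the gas \cite{LL}
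\begin{equation}
H=\sum_{i=1}^N\Bigl[-\frac12\frac{\partial^2}{\partial x_i^2}+v(x_i)\Bigr]+g\sum_{i<j}\delta(x_i-x_j),\qquad g\ge0 .
\label{eq:H}
\end{equation}
Like Ref.~\cite{BG}, we reduce the problem to matchings. Beyond the treatment of a soft core, three difficulties arise. First, particle partitions and the entanglement of particles prescribe the exact number of world lines that connect different replicas. This is a counting version of the exact matching problem \cite{PY}, for which we know of no general approximation scheme. Second, $\Tr\rho^\alpha$ may be exponentially small, so the continuum limit has to be controlled in relative error. Third, an accurate energy does not imply an accurate state, so a gap is needed at fixed particle number.

We begin by expressing all the entropies through one replica integral and stating the result. We then construct the algorithm on a lattice, pass to the continuum, and prove the required gaps. We close with the limitations of the method.

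\section{R\'enyi entanglement entropies}
\label{sec:entropies}

The R\'enyi entropy of a density matrix is $S_\alpha[\rho]=(1-\alpha)^{-1}\log\Tr\rho^\alpha$. Let $\Omega$ be the space in which one particle moves, and let $\psi(R)\ge0$ be a symmetric, possibly unnormalized, function of $R=(x_1,\dots,x_N)\in\Omega^N$. For regions $A,B\subseteq\Omega$, which may overlap, define
\begin{equation}
Z_\alpha(A,B,n)=\int\prod_{r=1}^{\alpha}\psi(X_r,Y_r)\,\psi(X_{r+1},Y_r)\,dX_r\,dY_r ,
\label{eq:Z}
\end{equation}
where $X_r\in A^n$, $Y_r\in B^{N-n}$, and $X_{\alpha+1}=X_1$. On a lattice the integrals are sums. The squared norm of $\psi$ is $\mathcal N=Z_1(\Omega,\Omega,0)$.

\subsection{Particle and spatial partitions}

The $n$-body reduced density matrix $\rho_n$ satisfies $\Tr\rho_n^\alpha=Z_\alpha(\Omega,\Omega,n)/\mathcal N^\alpha$. This determines the particle partitioned entropy $S_\alpha(n)=S_\alpha[\rho_n]$.

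The reduced density matrix $\rho_A$ of a spatial region commutes with the projector $\hat P_n$ onto $n$ particles in $A$. Its blocks have moments
\begin{equation}
Q_\alpha(n)\equiv\Tr(\hat P_n\rho_A)^\alpha=\binom Nn^{\alpha}\frac{Z_\alpha(A,\Omega\setminus A,n)}{\mathcal N^\alpha}.
\end{equation}
The spatial mode entropy is $S_\alpha(A)=(1-\alpha)^{-1}\log\sum_nQ_\alpha(n)$.

\subsection{Entanglement of particles}

The probability of finding $n$ particles in $A$ is $P_n=Q_1(n)$. The entropy of the normalized block $\rho_A^{(n)}$ and the entanglement of particles \cite{Wiseman,Herdman} are
\begin{equation}
S_\alpha[\rho_A^{(n)}]=\frac{1}{1-\alpha}\log\frac{Q_\alpha(n)}{P_n^\alpha},\qquad
E_p^\alpha(A)=\sum_nP_n\,S_\alpha[\rho_A^{(n)}].
\end{equation}
The later definition of Ref.~\cite{Barghathi} is $S^{\rm acc}_\alpha(A)=\frac{\alpha}{1-\alpha}\log\sum_nQ_\alpha(n)^{1/\alpha}$.

\subsection{Propagation of errors}

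If $Z_\alpha$ and $Z_1$ are known to a small relative error $\eta$, all these entropies follow to additive error $O(\eta)$. For $E_p^\alpha$ there is an extra factor $1+\max_nS_\alpha[\rho_A^{(n)}]$, which we will show to be polynomial. It therefore suffices to estimate Eq.~\eqref{eq:Z} to small relative error.

We use two bounds when replacing $\psi$ by another function $\psi'$:
\begin{gather}
e^{-\eta}\psi\le\psi'\le e^{\eta}\psi\quad\Longrightarrow\quad e^{-2\alpha\eta}Z_\alpha\le Z'_\alpha\le e^{2\alpha\eta}Z_\alpha,
\label{eq:point}\\
\bigl|Z_\alpha^{1/2\alpha}-(Z'_\alpha)^{1/2\alpha}\bigr|\le\|\psi-\psi'\|_2 .
\label{eq:norm}
\end{gather}
The first follows from positivity of the integrand. The second holds because $Z_\alpha^{1/2\alpha}$ is the Schatten $2\alpha$-norm of the operator with kernel $\psi(X,Y)$, and this norm is at most the Hilbert-Schmidt norm.

\section{Itinerant bosons with contact interactions}

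We consider $N\ge2$ bosons in three settings.

\emph{Lattice.} The space $\Omega$ has $V$ sites, and
\begin{equation}
H=-\sum_{x\ne y}t_{xy}b_x^\dagger b_y+\sum_x\Bigl[v_xn_x+\frac{U_x}{2}n_x(n_x-1)\Bigr].
\label{eq:BH}
\end{equation}
The couplings are rational, $U_x\ge0$, and the hoppings $t_{xy}=t_{yx}\ge0$ form an arbitrary connected graph. A constant shift makes $v_x\ge0$. The \emph{size parameters} are $N$, $V$, the bit length of the input, and
\[
\Gamma=N\max_x\Bigl(v_x+\sum_yt_{xy}\Bigr)+N^2\bigl(1+\max_xU_x\bigr).
\]

\emph{Ring.} The Hamiltonian is Eq.~\eqref{eq:H} on a circle, rescaled to unit length. The potential $v\ge0$ is Lipschitz and can be evaluated to any inverse-polynomial accuracy in polynomial time.

\emph{Trap.} The Hamiltonian is Eq.~\eqref{eq:H} on the line, with $v(x)=x^2/2$.

In each case $A$ and its complement are nonempty. In the continuum they are unions of intervals of positive length, whose finite endpoints are multiples of $1/V_0$ in $[-V_0,V_0]$ for some integer $V_0$. The size parameters are then $N$, $g$, and $V_0$, together with $\max v$ and the Lipschitz constant $\operatorname{Lip}v$ on the ring.

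We write $\Psi_0>0$ for the normalized ground state and $E_0$ for its energy. As in Ref.~\cite{Herdman}, the PIGS state $\psi_\beta=e^{-\beta H}1$ uses a constant trial function.

\begin{theorem}
Let $\alpha\ge2$ be an integer and $0<\epsilon<1$. With probability at least $3/4$, a classical randomized algorithm returns $S_\alpha(A)$, $E_p^\alpha(A)$, $S_\alpha^{\rm acc}(A)$ and, for every $0\le n\le N$, the quantities $S_\alpha(n)$, $S_\alpha[\rho_A^{(n)}]$, and $\log P_n$, all to additive error $\epsilon$. Its running time is polynomial in the size parameters, $\alpha$, $1/\epsilon$, and
\begin{enumerate}
\item[(a)] nothing else, for the ground state of the ring with $v=0$ or of the trap;
\item[(b)] $1/\Delta$, for the ground state of any lattice or ring, given a lower bound $\Delta$ on the gap in the $N$-boson sector;
\item[(c)] $\bar\beta=\beta+1/\beta$, for the state $\psi_\beta$ of any lattice or ring, with $\beta>0$ rational and no assumption on the gap.
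\end{enumerate}
\end{theorem}

Taking medians of repeated runs makes the failure probability exponentially small, so we may treat each $Z_\alpha(A,B,n)$ separately. Below, $C$, $c$, and the constants in $O(\cdot)$ are absolute. The symbol $\poly$ denotes a polynomial in the size parameters alone. All of these may change from line to line.

\section{Method}
\label{sec:method}

In this section we treat the lattice. In first quantization $H=-J+W$ acts on functions on $\Omega^N$. Here $J$ is the sum of the one-particle hopping matrices, with nonnegative entries and row sums at most $\Gamma$, and $W$ is diagonal with $0\le W\le\Gamma$.

\subsection{Short-time propagator}

We generate the repulsion by exclusion. Give site $x$ a number $K_x$ of \emph{slots} on every time slice. Each particle on the site picks a slot at random, and the configuration is discarded if two particles pick the same one. The survival probability is close to $1-n_x(n_x-1)/2K_x$, which is the Boltzmann factor of an on-site interaction. The device resembles Griffiths' representation of a large spin by spins one-half \cite{Griffiths}.

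For $\beta=M\tau$, set $K_x=\lceil(\tau U_x+\tau^2)^{-1}\rceil$ and define
\begin{equation}
T=D\,(1+\tau t)^{\otimes N},\qquad
D(R)=\prod_x(1-\tau v_x)^{n_x}\prod_{j=0}^{n_x-1}\Bigl(1-\frac{j}{K_x}\Bigr),
\end{equation}
where $D$ is diagonal and $n_x$ are the occupation numbers of $R$.

\begin{lemma}\label{lem:tau}
If $\tau\Gamma\le c$, then $(T^M1)(R)=e^{O(\beta\tau\Gamma^2)}\psi_\beta(R)$ for every $R$.
\end{lemma}

\begin{proof}
The matrix $\tilde H=\Gamma-H$ satisfies $\tilde H\ge J\ge0$ entrywise, and $\tilde H1\le2\Gamma$. It commutes with the nonnegative matrix $e^{-sH}=e^{-s\Gamma}e^{s\tilde H}$. Hence, pointwise,
\begin{equation}
0\le J^k\psi_s\le\tilde H^k\psi_s=e^{-sH}\tilde H^k1\le(2\Gamma)^k\psi_s .
\label{eq:powers}
\end{equation}
Expanding $e^{-\tau\Gamma}e^{\tau\tilde H}$ gives $\psi_{s+\tau}=(1-\tau H)\psi_s+O(\tau^2\Gamma^2)\psi_s$.

Since $1+\tau J\le(1+\tau t)^{\otimes N}\le e^{\tau J}$ entrywise, Eq.~\eqref{eq:powers} also gives
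\[
(1+\tau t)^{\otimes N}\psi_s=(1+\tau J)\psi_s+O(\tau^2\Gamma^2)\psi_s .
\]
Moreover $K_x\ge N$ and $|K_x^{-1}-\tau U_x|\le2\tau^2(1+U_x)^2$, so $0<D=1-\tau W+O(\tau^2\Gamma^2)$. Combining these estimates with $\psi_{s+\tau}\ge e^{-\tau\Gamma}\psi_s$, we obtain $T\psi_s=e^{O(\tau^2\Gamma^2)}\psi_{s+\tau}$. The matrix $T$ preserves pointwise inequalities, so this can be iterated $M$ times.
\end{proof}

\subsection{Replicated configuration space}

A perfect matching of a graph is a set of edges covering every vertex once. Its weight is the product of its edge weights. We encode $T^M1$ in a bipartite graph $G$, in which each slot is a white \emph{entrance} joined to a black \emph{exit} by an edge of weight one.

\begin{enumerate}
\item On each of the slices $1,\dots,M$, place $K_x$ slots at site $x$.
\item On slice $M+1$, place an $A$ bank with $K_*\ge N$ slots at each site of $A$, and a separate $B$ bank with $K_*$ slots at each site of $B$. The exits of these slots are called \emph{terminals}.
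\item For $1\le k<M$, join every exit at $y$ on slice $k$ to every entrance at $x$ on slice $k+1$, with weight $w_{xy}=(1-\tau v_x)(\delta_{xy}+\tau t_{xy})/K_x$.
\item Join each of $N$ black \emph{sources} to every entrance at $x$ on slice 1, with weight $\sum_yw_{xy}$.
\item Join every exit on slice $M$ to every entrance at the same site on slice $M+1$, with weight one.
\end{enumerate}

Delete a set $S$ of terminals and consider a perfect matching of the remaining graph $G-S$. Each slot is either idle, with its entrance matched to its own exit, or is traversed by a world line. The matchings are therefore the families of $N$ slot-disjoint world lines from the sources to $S$. Summing over the slots used on one slice turns the factors $(1-\tau v_x)/K_x$ into $D$. There are $N!$ ways to assign the sources to $S$, so the total weight is
\begin{equation}
\Phi(S_A,S_B)=N!\,(T^M1)(R_S)
\label{eq:Phi}
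\end{equation}
if $|S|=N$, and zero otherwise. Here $R_S$ lists the sites of $S$, and $S_A$, $S_B$ are its parts in the two banks. For a particle partition, every site carries both banks, which act like the outputs of the beam splitter of Ref.~\cite{Killoran}.

To \emph{glue} two copies of $G$ along a bank, join each terminal of that bank to its twin by an edge of weight one. The gluing edges used by a matching remove the same terminals from both copies, so gluing contracts an index of the matrix $\Phi$.

Let $G_\alpha$ be a chain of $\alpha$ copies glued along $B,A,B,\dots$ in turn. Reversing the colors of alternate copies makes it bipartite. Its two unglued banks contain $m\le2VK_*$ terminals. Deleting a set $S$ of them leaves matchings of total weight $F(S)$, an entry of the product $\Phi\Phi^{\mathsf T}\Phi\cdots$ with $\alpha$ factors. Call the $A$ terminals of the first copy \emph{red}, and denote their set by $\red$. They are all black vertices. Since $FF^{\mathsf T}=(\Phi\Phi^{\mathsf T})^\alpha$, Eq.~\eqref{eq:Phi} gives
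\begin{equation}
q_n\equiv\sum_{|S\cap\red|=n}F(S)^2=\theta\Bigl[\frac{N!^2K_*^N}{n!\,(N-n)!}\Bigr]^\alpha Z_\alpha(A,B,n),
\qquad 1-\frac{\alpha N^2}{K_*}\le\theta\le1,
\label{eq:qn}
\end{equation}
with $Z_\alpha$ evaluated for $T^M1$. Indeed, a sum over $n$-element subsets of a bank equals $K_*^n/n!$ times a sum over $n$ positions, weighted by the probability that randomly chosen slots are distinct. This probability is at least $1-n^2/2K_*$.

By Lemma~\ref{lem:tau} and Eq.~\eqref{eq:point}, the choices $M=\lceil C(\beta\Gamma+\alpha\beta^2\Gamma^2/\eta)\rceil$ and $K_*=\lceil\alpha N^2/\eta\rceil$ reduce the relative systematic error to $O(\eta)$. Since $K_x\le\lceil\tau^{-2}\rceil$, the graph has polynomial size.

\subsection{Fixing the number of particles in the subsystem}

Glue $G_\alpha$ to its mirror image along all $m$ terminals, giving weight $z>0$ to the red gluing edges. The resulting bipartite graph $G_\alpha(z)$ has total matching weight $\Xi(z)=\sum_kq_kz^k$. A random perfect matching uses $k$ red edges with probability $p_k=q_kz^k/\Xi(z)$.

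We want a fugacity $z$ for which $p_n$ is not too small. In a general graph there may be none. For example, a matching of an even cycle whose alternate edges are red contains all the red edges or none of them. Mirror symmetry rules out such bimodal distributions.

\begin{lemma}\label{lem:mirror}
Take any bipartite graph with nonnegative weights and $m$ terminals, such that all red terminals lie in one color class. Define $F$, $q_k$, and $p_k$ as above. Then for all $z>0$ and all $n$,
\begin{equation}
p_{<n}\,p_{>n}\le m^2\sqrt{p_n},
\end{equation}
where $p_{<n}=\sum_{k<n}p_k$ and $p_{>n}=\sum_{k>n}p_k$.
\end{lemma}

The proof combines the classical exchange of alternating paths \cite{switching} with the Cauchy-Schwarz inequality across the mirror, as in reflection positivity.

\begin{proof}
Give a matching that misses exactly the terminal set $S$ the additional factor $z^{|S\cap\red|/2}\Xi^{-1/2}$. The total weight $f(S)$ of such matchings obeys $\sum_Sf(S)^2=1$. The product $p_{<n}p_{>n}$ is then the total weight of quadruples $(M_1,M_1',M_2,M_2')$ of the following kind. Both $M_1$ and $M_1'$ miss a set $S_1$ with fewer than $n$ red terminals, and both $M_2$ and $M_2'$ miss a set $S_2$ with more than $n$.

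The symmetric difference $M_1\triangle M_2$ consists of alternating cycles and paths. The endpoints of the paths define a pairing $\pi$ of $S_1\triangle S_2$. Exchanging $M_1$ and $M_2$ along one path moves each of its endpoints from one missed set to the other, and preserves the product of the weights. If both endpoints are red, the path has even length, so they lie in different missed sets. An exchange therefore changes the red count of the first set by at most one. The primed matchings define a second pairing $\pi'$ of the same terminals.

The union of $\pi$ and $\pi'$ is a collection of cycles, possibly of length two. Fix an ordering of the terminals, and order these cycles by their least elements. Traverse each cycle from its least element, starting along $\pi$. This lists $S_1\triangle S_2$ as $u_1,u_2,\dots$, with $\pi$ pairing $u_{2j-1}$ with $u_{2j}$.

Exchanging along all the $\pi$ paths in this order would turn $S_1$ into $S_2$. Stop after the first exchange, say the $l$th, at which the red count equals $n$. Let $u'=u_{2l}$, and let $u$ be the first listed element of its cycle. The set $\{u_1,\dots,u_{2l}\}\setminus\{u,u'\}$ is a union of $\pi'$ pairs. Exchange the primed matchings along the corresponding paths.

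The four matchings now miss sets of the form $S$, $S\triangle\{u,u'\}$, $S'$, and $S'\triangle\{u,u'\}$, where $|S\cap\red|=n$. Neither symmetric difference of matchings has changed. The list can thus be reconstructed, and $u'$ determines which exchanges to undo. The map is weight preserving and injective for each $(u,u')$, so
\[
p_{<n}p_{>n}\le\sum_{u\ne u'}\Bigl[\sum_{|S\cap\red|=n}f(S)f(S\triangle\{u,u'\})\Bigr]\Bigl[\sum_{S'}f(S')f(S'\triangle\{u,u'\})\Bigr].
\]
By the Cauchy-Schwarz inequality, the first bracket is at most $\sqrt{p_n}$ and the second is at most one.
\end{proof}

In our graph $q_n>0$ for $0\le n\le N$. All nonzero $q_k$ lie in $[2^{-b},2^b]$, where $b$ is polynomial in the encoding length of the graph. Hence $p_{>n}\le1/2$ at $z_-=4^{-b}/m$, and $p_{<n}\le1/2$ at $z_+=4^bm$. By continuity, both inequalities hold at the largest $z\in[z_-,z_+]$ with $p_{>n}\le1/2$. At that point either $p_n\ge1/4$, or both tails are at least $1/4$. In either case Lemma~\ref{lem:mirror} gives $p_n\ge1/(256m^4)$.

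Changing $z$ by a factor of at most $1+1/m$ changes $p_n$ by a factor of at most $e$. A geometric grid of this ratio covering $[z_-,z_+]$ has polynomially many points, and one of them satisfies
\begin{equation}
p_n\ge\frac{1}{700\,m^4}.
\label{eq:pn}
\end{equation}
This holds however small the physical weight of the sector may be.

\subsection{Monte Carlo updates and measurement}

We use the theorem of Jerrum, Sinclair, and Vigoda \cite{JSV}. For any bipartite graph with nonnegative rational weights, it provides randomized algorithms that estimate the total weight of perfect matchings to relative error $\eta$, and that sample a perfect matching according to its weight to within total variation distance $\eta$. Both run in time polynomial in the input length and $1/\eta$.

Their Markov chain creates two unmatched vertices, moves them, and annihilates them, using weights for these defects that are learned by annealing. On $G_\alpha(z)$ the defects are the ends of an open world line, so the chain is a worm algorithm \cite{worm}. The measurement proceeds as follows.

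\begin{enumerate}
\item At every point $z$ of the grid, sample perfect matchings of $G_\alpha(z)$. Keep the $z$ for which exactly $n$ red edges occur most often.
\item At this $z$, estimate $p_n$ from $O(m^4/\eta^2)$ fresh samples.
\item Estimate $\Xi(z)$, form $q_n=p_n\Xi(z)z^{-n}$, and obtain $Z_\alpha$ from Eq.~\eqref{eq:qn} with $\theta=1$.
\end{enumerate}

In the first step we take $Cm^4$ times the logarithm of the grid size samples per point. By Eq.~\eqref{eq:pn} and the Chernoff bound, the selected point has $p_n\ge c/m^4$ with high probability. The second step then has relative error $O(\eta)$. The bias of each sample is set far below the reciprocal of the total number of samples.

Finally, Eq.~\eqref{eq:powers} implies $e^{-\beta\Gamma}\le\psi_\beta\le e^{\beta\Gamma}$. Comparison with a constant function through Eq.~\eqref{eq:point} bounds every sector entropy by $O(\beta\Gamma)$. This proves part (c) of the Theorem on the lattice.

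\subsection{Projection onto the ground state}
\label{sec:beta}

Suppose that $E_0\le\poly$, $\|\psi_1\|_2\le e^{\poly}$, and
\begin{equation}
\Psi_0\ge e^{-\poly}\quad\text{on }\Omega_0^N,
\label{eq:lower}
\end{equation}
where $\Omega_0\subseteq\Omega$ meets both $A$ and $B$ in measure at least $1/\poly$. Then $c_0=\int\Psi_0\ge e^{-\poly}$. Testing the kernel $\Psi_0(X,Y)$ on constant functions supported in $\Omega_0$ gives $Z_\alpha[\Psi_0]^{1/2\alpha}\ge e^{-\poly}$. In particular, the sector entropies are polynomially bounded. For $\beta\ge1$, the spectral theorem gives
\begin{equation}
\bigl\|c_0^{-1}e^{\beta E_0}\psi_\beta-\Psi_0\bigr\|_2\le c_0^{-1}e^{E_0}\|\psi_1\|_2\,e^{-(\beta-1)\Delta}\le e^{\poly-(\beta-1)\Delta}.
\label{eq:proj}
\end{equation}
By Eq.~\eqref{eq:norm}, an integer $\beta\ge1+[\poly+\log(\alpha/\eta)]/\Delta$ makes the relative error in $Z_\alpha$ of order $\eta$. The unknown factor $c_0^{-1}e^{\beta E_0}$ cancels from the entropies.

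On the lattice, $|E_0|\le\Gamma$ and $\|\psi_1\|_2\le V^{N/2}e^\Gamma$. Also $J\Psi_0=(W-E_0)\Psi_0\le2\Gamma\Psi_0$. A single hop thus changes $\Psi_0$ by a factor of at most $2\Gamma/t_{\min}$, where $t_{\min}$ is the smallest nonzero hopping. Any two configurations are at most $NV$ hops apart, so $\Psi_0\ge V^{-N/2}(t_{\min}/2\Gamma)^{NV}$ everywhere. This establishes Eq.~\eqref{eq:lower} and proves part (b) on the lattice.

\section{The one-dimensional Bose gas in the continuum}

For Eq.~\eqref{eq:H}, the Feynman-Kac formula reads
\begin{equation}
\psi_\beta(R)=\E\,e^{-\mathcal S},\qquad
\mathcal S=\sum_i\int_0^\beta v(\xi_i)\,ds+g\sum_{i<j}\int_0^\beta\delta(\xi_i-\xi_j)\,ds .
\label{eq:FK}
\end{equation}
The $\xi_i$ are independent Brownian motions started at $R$, and the last integrals are collision local times.

\subsection{Scaling with the lattice spacing}

Divide the ring into $V$ cells of width $a=1/V$. In Eq.~\eqref{eq:BH}, take nearest-neighbor hopping $1/2a^2$, $v_x=v(x)+1/a^2$, and $U_x=g/a$. The lattice state $\psi^a_\beta$ is again given by Eq.~\eqref{eq:FK}, now with continuous-time random walks and with $\delta$ equal to $1/a$ at the origin and zero elsewhere. We call its action $\mathcal S^a$, and extend $\psi_\beta^a$ to be constant on cells.

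\begin{lemma}\label{lem:a}
For small $\eta>0$ there is a multiple $V$ of $V_0$, polynomial in the size parameters, $\bar\beta$, and $1/\eta$, such that $\psi^a_\beta(R)=e^{O(\eta)}\psi_\beta(R)$ for every $R$.
\end{lemma}

\begin{proof}
We first smooth the interaction, treating the continuum and the lattice together. The separation $y_s$ of two particles has transition density $\sum_ke^{-\lambda_ks+2\pi iky}$. In the continuum $\lambda_k=4\pi^2k^2$. On the lattice $\lambda_k=4a^{-2}\sin^2(\pi ka)$, with $-V/2<k\le V/2$. In both cases $\lambda_k\ge16k^2$. For any probability density $\chi$, including $\delta$, and any starting point, it follows that
\begin{equation}
\E\int_0^\beta\chi(y_s)\,ds\le\beta+\sum_{k\ne0}\frac1{16k^2}\le2\bar\beta .
\label{eq:mean}
\end{equation}

Take $\chi(y)=h^{-1}\max(1-|y|/h,0)$, where $h\le1/4$ is a multiple of $a$. It has unit mass in both cases. Put $I_t=\int_0^t(\delta-\chi)(y_s)\,ds$, and let $u_t(y)$ be its mean when $y_0=y$. The Fourier coefficients of $\delta-\chi$ are bounded by $\min(2,2\pi^2k^2h^2)$, so
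\[
|u_t(y)|\le\sum_{k\ne0}\frac{\min(2,2\pi^2k^2h^2)}{16k^2}\le Ch .
\]
The Markov property and Eq.~\eqref{eq:mean} then give, for all $t\le\beta$ and all starting points,
\[
\E I_t^2=2\,\E\int_0^tu_{t-s}(y_s)\,dI_s\le C\bar\beta h\equiv\sigma^2 .
\]

By Chebyshev's inequality, $\Pr(|I_t|\ge2\sigma)\le1/4$. If $|I|$ reaches $4\sigma$ by time $\beta$, the strong Markov property shows that $|I_\beta|\ge2\sigma$ with conditional probability at least $3/4$. The level $4\sigma$ is therefore reached with probability at most $1/3$. Since $I$ is continuous, restarting at successive hitting times gives $\Pr(|I_\beta|\ge4j\sigma)\le3^{-j}$ for every integer $j\ge1$.

Next we couple the paths. By the Koml\'os-Major-Tusn\'ady theorem \cite{KMT}, a centered unit-rate Poisson process can be kept within $C(j+\log s_*)$ of a Brownian motion up to time $s_*\ge2$, except with probability $C3^{-j}$. Each walk is $a$ times the difference of two Poisson processes of rate $1/2a^2$. It can thus be kept within $Ca[j+\log(\bar\beta/a^2)]$ of a Brownian motion started anywhere in its cell. Since $\chi$ has Lipschitz constant $h^{-2}$, except with probability $CN^23^{-j}$ we have
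\begin{equation}
|\mathcal S-\mathcal S^a|\le CgN^2j\sqrt{\bar\beta h}+C\beta\bigl(N\operatorname{Lip}v+gN^2h^{-2}\bigr)\,a\,\bigl[j+\log(\bar\beta/a^2)\bigr].
\label{eq:action}
\end{equation}

Jensen's inequality and Eq.~\eqref{eq:mean} give $\psi_\beta\ge e^{-\Theta}$, where $\Theta=\bar\beta(N\max v+gN^2)$. Choose $j=O(\Theta+\log(N/\eta))$ so that the exceptional probability is at most $\eta e^{-\Theta}$. Then choose an integer $1/h$, and finally a multiple $V$ of $V_0/h$, so that each term of Eq.~\eqref{eq:action} is at most $\eta$. All three choices are polynomial. Both actions are nonnegative, so the exceptional paths contribute at most $\eta\psi_\beta$ to either expectation. On the remaining paths the weights agree to a factor $e^{\pm2\eta}$.
\end{proof}

The regions $A$ and $B$ are unions of cells. By Eq.~\eqref{eq:point}, the continuum $Z_\alpha$ equals $a^{\alpha N}e^{O(\alpha\eta)}$ times the lattice one, which Sec.~\ref{sec:method} computes. Rounding $v_x$ and $U_x$ to nonnegative rationals within $\eta/(\bar\beta N^2)$ contributes another factor $e^{O(\alpha\eta)}$. Since $e^{-\Theta}\le\psi_\beta\le1$, the sector entropies are $O(\Theta)$. This completes part (c).

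\subsection{Scaling with imaginary time}

We now verify the hypotheses of Sec.~\ref{sec:beta} in the continuum. A constant or Gaussian trial state gives $0\le E_0\le\poly$, and dropping the interaction gives $\|\psi_1\|_2\le C^N$. On the ring let $\Omega_0=\Omega$. In the trap let $\Omega_0$ be the centered interval of half-width $V_0+1+2\sqrt{E_0}$. By Markov's inequality for the potential energy, $\Omega_0^N$ carries at least half of $\Psi_0^2$.

The kernel $\mathcal K$ of $e^{-H}$ is at most the free heat kernel. The identity $\Psi_0=e^{E_0}\mathcal K\Psi_0$ therefore gives $\sup\Psi_0\le e^{\poly}$, and hence $\int_{\Omega_0^N}\Psi_0\ge e^{-\poly}$.

For endpoints in $\Omega_0^N$, the free kernel is at least $e^{-\poly}$. The mean action of the corresponding Brownian bridges is at most $\poly$: the potential term is polynomial, and each pair contributes at most $Cg$ because a bridge has density at most $C[s(1-s)]^{-1/2}$ at time $s$. Jensen's inequality gives $\mathcal K\ge e^{-\poly}$ for these endpoints. Using $\Psi_0=e^{E_0}\mathcal K\Psi_0$ again yields Eq.~\eqref{eq:lower}. This completes part (b).

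\subsection{Harmonic confinement}

Replace the line by the ring $[-L/2,L/2]$ with $v=x^2/2$, where $L>2V_0+2$ is an even integer. Extend its PIGS state $\psi_\beta^L$ by zero, and put $\varrho=\max(L/2,\max_i|x_i|)$. In Eq.~\eqref{eq:FK}, $\psi_\beta$ and $\psi_\beta^L$ differ only through paths on which some particle attains $|\xi_i|\ge\varrho$.

For integer $\beta$, divide $[0,\beta]$ into unit intervals. The probability that some particle moves by $\varrho/2$ within one interval is at most $CN\beta e^{-c\varrho^2}$. Otherwise, a particle that attains distance $\varrho$ stays beyond $\varrho/2$ for a whole interval, and the action is at least $\varrho^2/8$ in either geometry. Thus $|\psi_\beta-\psi_\beta^L|\le CN\beta e^{-c\varrho^2}$, and integration gives
\[
\|\psi_\beta-\psi^L_\beta\|_2\le\beta\,e^{\poly-cL^2}.
\]
By Eqs.~\eqref{eq:norm} and \eqref{eq:proj}, it suffices to take $L^2$ of order $\beta\poly+\log(\alpha/\eta)$. After rescaling this ring to unit length, its size parameters and $\bar\beta$ remain polynomial, so Lemma~\ref{lem:a} applies. The trap can therefore be treated in time polynomial in $1/\Delta$.

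\subsection{The energy gap}

Part (a) now follows from a bound that is uniform in the coupling.

\begin{lemma}
For every $g\ge0$, the $N$-boson gap is at least $\pi^2/4N$ on the unit ring with $v=0$, and at least $1$ in the trap.
\end{lemma}

We follow the route of Brascamp and Lieb \cite{BL}, from a convex action to a log-concave ground state. The contact potential is not convex, but the local time of ordered particles is a convex function of the noise that drives them. This rests on a minimality property known in queueing theory \cite{ChenYao}, which we prove here in order to include the ring.

\begin{proof}
Let $\mathcal C=\{x_1\le\dots\le x_N\}$ in the trap. On the ring, lift the positions to the line and add the condition $x_N\le x_{N+1}\equiv x_1+1$. Every continuous path $w$ starting in this convex polyhedron has a unique normally reflected path in $\mathcal C$ \cite{Tanaka},
\begin{equation}
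x_i(t)=w_i(t)+\ell_{i-1}(t)-\ell_i(t).
\label{eq:reflect}
\end{equation}
Each $\ell_i$ is continuous and nondecreasing, starts at zero, and grows only when $x_{i+1}=x_i$. The indices of $\ell$ are periodic on the ring, and $\ell_0=\ell_N=0$ in the trap.

\emph{Minimality.} Let $\ell'$ be any other continuous nondecreasing family, starting at zero and with the same conventions, for which Eq.~\eqref{eq:reflect} stays in $\mathcal C$. We claim that $d=\ell-\ell'\le0$.

Suppose this holds up to time $t_0$. Some $\ell_j$ is constant on an interval $[t_0,t_1]$ with $t_1>t_0$. In the trap take $j=0$, and on the ring take any $j$ with $x_{j+1}(t_0)>x_j(t_0)$. Let $\mu_i=\max(0,\max_{[t_0,t_1]}d_i)$, so that $\mu_j=\mu_{j+N}=0$. If $\mu_i>0$, then $x_{i+1}=x_i$ when $d_i$ first reaches $\mu_i$, since otherwise $d_i$ could not be increasing just before. The corresponding spacing for $\ell'$ is nonnegative, so $2d_i-d_{i-1}-d_{i+1}\le0$ at that time. Hence $2\mu_i\le\mu_{i-1}+\mu_{i+1}$, which is trivially true if $\mu_i=0$. The nonnegative convex sequence $\mu_j,\dots,\mu_{j+N}$ vanishes at both ends, so it is zero. Thus $d\le0$ extends beyond $t_0$, and by continuity it holds at all times.

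Given two paths $w$, a convex combination of their functions $\ell$ is an admissible $\ell'$ for the same combination of the paths. By minimality, every $\ell_i(t)$ is a convex functional of $w$.

\emph{Ring.} Relabeling independent Brownian particles so that they keep their order produces Eq.~\eqref{eq:reflect}, with $w$ a Brownian motion started at $R$. Tanaka's formula identifies $\sum_i\ell_i$ with the total collision local time. Therefore
\[
\psi_\beta(R)=\E\exp\Bigl[-g\sum_i\ell_i(\beta)\Bigr].
\]
The integrand is jointly log-concave in $R$ and the Brownian increments. Wiener measure is log-concave, and integration against it preserves log-concavity \cite{Borell}. Thus $\psi_\beta$, and in the limit $\Psi_0$, is log-concave on $\mathcal C$.

The gap is the infimum of $\frac12\langle|\nabla f|^2\rangle/\operatorname{Var}f$ over symmetric functions $f$, with averages taken in $\Psi_0^2$. The bosonic configurations are represented by the convex set $\{R\in\mathcal C:0\le\sum_ix_i<1\}$. On this set $\sum_i(x_i-\bar x)^2\le N/4$, where $\bar x$ is the mean position, so its squared diameter is at most $N+1/N\le2N$. For a log-concave density on a convex set, the Payne-Weinberger inequality states that $\langle|\nabla f|^2\rangle\ge\pi^2\operatorname{Var}f/\mathrm{diam}^2$ \cite{PW}. The gap is therefore at least $\pi^2/4N$.

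\emph{Trap.} Let $\gamma=e^{-|R|^2/2}$. Then
\[
e^{-\beta H}\gamma=e^{-\beta N/2}\,\gamma\;\E\exp\Bigl[-g\sum_i\ell_i(\beta)\Bigr],
\]
where the ordered particles obey $dx_i=-x_i\,dt+dw_i+d\ell_{i-1}-d\ell_i$. Since $\mathcal C$ is a cone, $e^tx(t)$ solves Eq.~\eqref{eq:reflect} with driving path $R+\int_0^te^s\,dw$ and with $d\tilde\ell_i=e^t\,d\ell_i$. Integration by parts gives
\[
\ell_i(\beta)=e^{-\beta}\tilde\ell_i(\beta)+\int_0^\beta e^{-t}\tilde\ell_i(t)\,dt ,
\]
which is again convex in $R$ and the noise. Hence $\Psi_0^2$ equals $e^{-|R|^2}$ times a log-concave function on $\mathcal C$. For such a density, the Brascamp-Lieb inequality \cite{BL} gives $\operatorname{Var}f\le\frac12\langle|\nabla f|^2\rangle$. The gap is at least one.
\end{proof}

This completes the proof of the Theorem.

\section{Future algorithmic development}

The polynomials obtained here have high degree, and we report no simulations. The algorithm as stated is not expected to compete with the codes of Refs.~\cite{HerdmanLL,Casiano}, and the Theorem does not bound the mixing time of their updates. Much of the cost comes from storing the slots explicitly. The slots of a site are equivalent, so a chain acting on occupation numbers may be able to keep the guarantee at a much lower cost. Faster permanent algorithms \cite{FastPerm} may also help.

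Two extensions appear natural. An inverse-polynomial gap for the uniform Bose-Hubbard model at fixed $N$ would make part (b) unconditional for that model in every dimension. The gaps of Ref.~\cite{LeeYang} do not supply this, because for bosons they require a field that breaks number conservation. A version of Lemma~\ref{lem:mirror} with several simultaneous constraints would give access to canonical entropies at nonzero temperature.

\section{Discussion}

For bosons with repulsive contact interactions, we have proved that the polynomial scaling anticipated in Ref.~\cite{Herdman} can be attained for all three of its entanglement measures. The bound includes equilibration, statistical error, the time step, the projection time, and the continuum limit. It covers particle partitions with $n=N/2$, where the entropy can be extensive, and number sectors of exponentially small probability. It is unconditional for the harmonically trapped gas, and it makes no use of integrability.

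The class of Hamiltonians is narrower than the one to which the method of Ref.~\cite{Herdman} can be applied. We have no result for pair potentials of nonzero range, such as that of helium, for the continuum in two or three dimensions, or for the von Neumann entropy. Some restriction is to be expected. Off-site repulsion encodes the independent set problem in the ground state energy, and with hopping of the opposite sign the Bose-Hubbard energy problem is QMA-complete \cite{Childs}. Determining which other interactions admit a polynomial guarantee remains open.

\begin{thebibliography}{99}
\bibitem{Amico} L. Amico, R. Fazio, A. Osterloh, and V. Vedral, Rev. Mod. Phys. \textbf{80}, 517 (2008).
\bibitem{Calabrese} P. Calabrese and J. Cardy, J. Stat. Mech. P06002 (2004).
\bibitem{Islam} R. Islam \emph{et al.}, Nature \textbf{528}, 77 (2015).
\bibitem{Hastings} M. B. Hastings, I. Gonz\'alez, A. B. Kallin, and R. G. Melko, Phys. Rev. Lett. \textbf{104}, 157201 (2010).
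\bibitem{Herdman} C. M. Herdman, S. Inglis, P.-N. Roy, R. G. Melko, and A. Del Maestro, Phys. Rev. E \textbf{90}, 013308 (2014), arXiv:1404.7104.
\bibitem{Wiseman} H. M. Wiseman and J. A. Vaccaro, Phys. Rev. Lett. \textbf{91}, 097902 (2003).
\bibitem{HerdmanLL} C. M. Herdman, P.-N. Roy, R. G. Melko, and A. Del Maestro, Phys. Rev. B \textbf{94}, 064524 (2016), arXiv:1606.03396.
\bibitem{HerdmanHe} C. M. Herdman, P.-N. Roy, R. G. Melko, and A. Del Maestro, Nat. Phys. \textbf{13}, 556 (2017), arXiv:1610.08518.
\bibitem{Casiano} E. Casiano-Diaz, C. M. Herdman, and A. Del Maestro, SciPost Phys. \textbf{14}, 054 (2023), arXiv:2207.11301.
\bibitem{DEmidio} J. D'Emidio, Phys. Rev. Lett. \textbf{124}, 110602 (2020); J. Zhao \emph{et al.}, npj Quantum Mater. \textbf{7}, 69 (2022).
\bibitem{Ding} Y.-M. Ding, B.-B. Mao, and Z. Yan, arXiv:2608.23231.
\bibitem{Obstruction} M. B. Hastings, Quantum Inf. Comput. \textbf{13}, 1038 (2013).
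\bibitem{LVV} Z. Landau, U. Vazirani, and T. Vidick, Nat. Phys. \textbf{11}, 566 (2015).
\bibitem{BG} S. Bravyi and D. Gosset, Phys. Rev. Lett. \textbf{119}, 100503 (2017).
\bibitem{ChenLiu} Chen and Liu, preprint on counting common bases of two matroids (2026), as described in Refs.~\cite{Kramers,Yang}.
\bibitem{Kramers} C. Rayudu, J. Takahashi, O. Parekh, and A. Zhao, arXiv:2611.10039.
\bibitem{Yang} Z. Yang, Y. Zhang, Y. Su, X. Wang, X. Wang, and T. Li, arXiv:2611.26382.
\bibitem{LeeYang} C. Rayudu and J. Takahashi, arXiv:2607.10765; S. Bravyi, D. Gosset, Y. Liu, and B. Wong, arXiv:2607.14401.
\bibitem{Wei} D. Wei, arXiv:2609.26802.
\bibitem{Becker} S. Becker, C. Rouz\'e, and R. Salzmann, arXiv:2604.06077.
\bibitem{LL} E. H. Lieb and W. Liniger, Phys. Rev. \textbf{130}, 1605 (1963).
\bibitem{PY} C. H. Papadimitriou and M. Yannakakis, J. ACM \textbf{29}, 285 (1982).
\bibitem{Barghathi} H. Barghathi, C. M. Herdman, and A. Del Maestro, Phys. Rev. Lett. \textbf{121}, 150501 (2018).
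\bibitem{Griffiths} R. B. Griffiths, J. Math. Phys. \textbf{10}, 1559 (1969).
\bibitem{Killoran} N. Killoran, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. \textbf{112}, 150501 (2014).
\bibitem{switching} O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. \textbf{25}, 190 (1972); M. Jerrum and A. Sinclair, SIAM J. Comput. \textbf{18}, 1149 (1989); C. McQuillan, arXiv:1301.2880.
\bibitem{JSV} M. Jerrum, A. Sinclair, and E. Vigoda, J. ACM \textbf{51}, 671 (2004).
\bibitem{worm} M. Boninsegni, N. Prokof'ev, and B. Svistunov, Phys. Rev. Lett. \textbf{96}, 070601 (2006).
\bibitem{KMT} J. Koml\'os, P. Major, and G. Tusn\'ady, Z. Wahrsch. Verw. Gebiete \textbf{32}, 111 (1975); S. N. Ethier and T. G. Kurtz, \emph{Markov Processes} (Wiley, 1986), Sec.~7.5.
\bibitem{BL} H. J. Brascamp and E. H. Lieb, J. Funct. Anal. \textbf{22}, 366 (1976).
\bibitem{ChenYao} J. M. Harrison and M. I. Reiman, Ann. Probab. \textbf{9}, 302 (1981); H. Chen and D. D. Yao, \emph{Fundamentals of Queueing Networks} (Springer, 2001), Chap.~7.
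\bibitem{Tanaka} H. Tanaka, Hiroshima Math. J. \textbf{9}, 163 (1979).
\bibitem{Borell} A. Pr\'ekopa, Acta Sci. Math. (Szeged) \textbf{34}, 335 (1973); C. Borell, Ark. Mat. \textbf{12}, 239 (1974).
\bibitem{PW} L. E. Payne and H. F. Weinberger, Arch. Ration. Mech. Anal. \textbf{5}, 286 (1960); for log-concave weights, V. Ferone, C. Nitsch, and C. Trombetti, Rend. Lincei Mat. Appl. \textbf{23}, 467 (2012).
\bibitem{FastPerm} X. Chen, H. Guo, E. Vigoda, and X. Yang, arXiv:2609.20717.
\bibitem{Childs} A. M. Childs, D. Gosset, and Z. Webb, Theory Comput. \textbf{11}, 491 (2015).
\end{thebibliography}

\end{document}
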